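\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\Stirling}[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}

\begin{document}

\title{Prime numbers in logarithmic intervals,\\ without singular series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that $h\le X$ tends to infinity with $X$. We give a short proof of the
estimate of Bazzanella, Languasco and Zaccagnini for the moments of
$\psi(p+h)-\psi(p)$ over the primes $p\le X$. The only fact about the
distribution of primes that it quotes is $\prod_{p\le w}p\le 4^w$. The
resulting bound is asymptotically at most a quarter of the original one, and
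it holds in a longer range of $h$. Adding the Bombieri--Vinogradov theorem, we
also recover their explicit lower bound for the proportion of primes $p\le X$
followed by another prime within $\lambda\log X$, where $\lambda>1/2$.
\end{abstract}

\section{Introduction}

Throughout, $X$ tends to infinity, $L=\log X$, the letter $p$ denotes a prime,
and $\pi$ and $\psi$ are the usual prime counting functions. We are concerned
with upper bounds for the moments of the number of primes in $(p,p+h]$ as $p$
runs up to $X$.

In 1976 Gallagher \cite{Ga} treated intervals starting at an arbitrary integer.
He combined Klimov's sieve bound for prime tuples \cite{Kl},
\cite[Theorem 5.7]{HR} with the fact that the singular series has mean value
one. Shorter proofs of this fact were given by Ford \cite{Fo} and Pintz
\cite{Pi}, and Kuperberg \cite{Ku} extended the scheme to moments of growing
order. In 2008 Bazzanella, Languasco and Zaccagnini \cite{BLZ} treated
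intervals starting at a prime. Following Perelli and Salerno \cite{PS}, they
reduced the problem to Gallagher's by way of the Selberg integral and its
discrete analogue, at the cost of an auxiliary parameter $\omega>1$. They
deduced that an explicit positive proportion of prime gaps are at most
$\lambda L$ when $\lambda>1/2$. Goldston, Pintz and Y{\i}ld{\i}r{\i}m
\cite{GPY} later obtained a positive proportion for every $\lambda>0$ by a
deeper method.

Here we prove the main theorem of \cite{BLZ} directly, using neither Klimov's
bound nor any singular series. To state the result, let $\Stirling{k}{r}$ be
the number of partitions of a $k$-element set into $r$ non-empty blocks, and
put
\[
 \cP_k(y)=\sum_{r=1}^k\Stirling{k}{r}2^r r!\,y^r,
 \qquad
 \cQ_k(y)=\sum_{r=1}^k\Stirling{k}{r}2^{r+1}(r+1)!\,y^r .
\]
We fix a function $f(X)\to+\infty$ and always suppose that $h$ is real with
$f(X)\le h\le X$. All $o$-terms are uniform in this range.

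\begin{Theorem}\label{T1}
For every fixed integer $k\ge1$ we have
\begin{align*}
 \sum_{p\le X}(\psi(p+h)-\psi(p))^k
   &\le(1+o(1))\,\cQ_k\Bigl(\frac hL\Bigr)XL^{k-1},\\
 \sum_{p\le X}(\pi(p+h)-\pi(p))^k
   &\le(1+o(1))\,\cQ_k\Bigl(\frac hL\Bigr)\frac XL .
\end{align*}
\end{Theorem}

The constants in \cite{BLZ} are expressed through
$\cR_{k,\omega}(y)=\cP_k(\omega y)/((\omega-1)y)$. We shall check that
\begin{equation}\label{compare}
 \cQ_k(y)\le\tfrac14\,\cR_{k+1,\omega}(y)\qquad(y>0,\ \omega>1).
\end{equation}
For instance, $\cQ_2(y)=8y+48y^2$, whereas $\cR_{3,2}(y)=4+96y+384y^2$.

\begin{Corollary}\label{C1}
For every fixed integer $k\ge1$ and every $\omega>1$ we have
\[
 \sum_{p\le X}(\psi(p+h)-\psi(p))^k
 \le\Bigl(\frac14+o(1)\Bigr)\cP_{k+1}\Bigl(\frac{\omega h}{\log X}\Bigr)
 \frac{X}{h(\omega-1)}\log^kX .
\]
\end{Corollary}

This contains Theorem 1 of \cite{BLZ}, which has $\cP_{k+1}+\epsilon$ in place
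of $(\frac14+o(1))\cP_{k+1}$ and assumes $k\ge2$ and $h\le X^{1-\epsilon}$.
Taking $h=\lambda L$ in Theorem \ref{T1} and using \eqref{compare} also gives
both parts of Corollary 1 of \cite{BLZ}.

For the application to gaps, let $\cA(h)$ be the set of $p\le X$ with
$\pi(p+h)>\pi(p)$.

\begin{Theorem}\label{T2}
Fix $\lambda>1/2$ and $\epsilon>0$. For all sufficiently large $X$,
\[
 |\cA(\lambda L)|\ge(c(\lambda)-\epsilon)\frac XL,
 \qquad\text{where}\qquad
 c(\lambda)=\sup_{\ell\in\mathbb Z,\ \ell\ge2}
 \frac{(\lambda/2-1/4)^{\ell/(\ell-1)}}{\cQ_\ell(\lambda)^{1/(\ell-1)}} .
\]
\end{Theorem}

By \eqref{compare} this contains Theorem 2 of \cite{BLZ}, where
$\cR_{\ell+1,\omega}$ stands in place of $\cQ_\ell$ and the supremum is also
taken over $\omega>1$.

The simplification in Theorem \ref{T1} comes from the order of the steps. The
usual route evaluates the sieve main term asymptotically for each tuple, which
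produces the singular series, and then needs a second theorem to average that
series away. We instead fix the residues of the tuple modulo a product $W$ of
small primes before sieving. The modulus $W$ is large enough for one and the
same sieve bound to serve for every tuple, and this bound needs only a
comparison of a sum with an integral. It is also small enough, compared with
$h$, for the tuples to be counted trivially. The powers of $\varphi(W)/W$ from
these two steps cancel. The initial prime is just one more entry of the tuple,
so the transfer from integers to primes (Lemmas 5--9 of \cite{BLZ}) is not
needed either.

The individual devices are known. Lemma \ref{L2} is Selberg's sieve \cite{Se},
written with orthogonal functions in the manner of his pseudo-characters (see
\cite{Mo}). The case $s=1$ of Lemma \ref{L1} is classical (see \cite{LR}).
Fixing residues modulo $W$ is the $W$-trick of Green and Tao \cite{GT}. The
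closest earlier argument is Ford's \cite{Fo}, and from it we take the idea of
cutting the primes near $\log h$. Ford applies this cut to the singular series,
while we apply it inside the sieve. The expansion in Stirling numbers is
Gallagher's. The polynomial $\cQ_k$ is also the one to which Klimov's bound and
Pintz's average \cite{Pi} would lead, so our contribution lies in the proof
rather than in the constant.

Theorem \ref{T1} and Corollary \ref{C1} are proved completely in Sections 2
and 3. Section 4 is needed only for Theorem \ref{T2}.

\section{Main Lemmas}

We set
\[
 w=\frac{\log h}{\sqrt{\log\log h}},\qquad W=\prod_{p\le w}p,\qquad
 \rho=\frac{\varphi(W)}W,\qquad N=\frac XW .
\]
Since $W\le4^w=h^{o(1)}$, we have $W=o(h)$ and $\log N\sim L$. An integer $d$
with $0<|d|\le h$ has at most $\log h/\log w$ prime factors exceeding $w$, so,
uniformly in $d$,
\begin{equation}\label{few}
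 \sum_{p\mid d,\ p>w}\frac1p\le\frac{\log h}{w\log w}=o(1).
\end{equation}
The variable $m$ always runs over the integers in $[0,N)$. The number of these
in a residue class modulo $n$ differs from $N/n$ by at most one. Hence, if $u$
has period $n$,
\begin{equation}\label{period}
 \Bigl|\sum_m u(m)-\frac Nn\sum_{a\bmod n}u(a)\Bigr|
 \le\sum_{a\bmod n}|u(a)| .
\end{equation}

\begin{Lemma}\label{L1}
Let $s$ and $D$ be positive integers, with $D$ divisible by every prime
$p\le s$. For $z\ge1$,
\[
 G_s(z,D):=\sum_{\substack{q\le z\\ (q,D)=1}}\mu^2(q)\prod_{p\mid q}\frac s{p-s}
 \ \ge\ \Bigl(\frac{\varphi(D)}D\Bigr)^s\frac{(\log z)^s}{s!}.
\]
\end{Lemma}

\begin{proof}
Expand $s/(p-s)=\sum_{j\ge1}(s/p)^j$. An integer $n$ with $\Omega(n)$ prime
factors, counted with multiplicity, has at most $s^{\Omega(n)}$ ordered
factorizations into $s$ factors. Therefore
\[
 G_s(z,D)\ge\sum_{\substack{n\le z\\ (n,D)=1}}\frac{s^{\Omega(n)}}n
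 \ge\sum_{\substack{n_1\cdots n_s\le z\\ (n_1\cdots n_s,D)=1}}
 \frac1{n_1\cdots n_s}.
\]
Now $D/\varphi(D)$ is the sum of the reciprocals of the positive integers
composed of primes dividing $D$. Multiplying by its $s$-th power, we get
\[
 \Bigl(\frac D{\varphi(D)}\Bigr)^sG_s(z,D)
 \ge\sum_{n_1\cdots n_s\le z}\frac1{n_1\cdots n_s}
 \ge\int_{\substack{t_1,\dots,t_s\ge1\\ t_1\cdots t_s\le z}}
 \frac{dt_1\cdots dt_s}{t_1\cdots t_s}=\frac{(\log z)^s}{s!},
\]
where the second inequality follows on taking $n_i=\lfloor t_i\rfloor$.
\end{proof}

\begin{Lemma}\label{L2}
Fix an integer $s\ge1$. Let $b_1,\dots,b_s$ be distinct integers with
$|b_i-b_j|\le h$, and let $M$ be the number of $m$ for which
$\prod_i(Wm+b_i)$ has no prime factor $p\le\sqrt X$. Then, uniformly in the
$b_i$,
\[
 M\le(2^ss!+o(1))\frac N{(\rho L)^s}.
\]
\end{Lemma}

\begin{proof}
We may assume $w\ge2s$. Put
\[
 D=W\prod_{i<j}|b_i-b_j|,\qquad \delta=\frac{\log(2s)}{\log w},\qquad
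 z=(N/L)^{1/(2+2\delta)} .
\]
Then $\varphi(D)/D\sim\rho$ by \eqref{few}. Also $z\le\sqrt X$, and
$\log z\sim L/2$ because $\delta=o(1)$.

A prime $p\nmid D$ exceeds $w$ and divides $\prod_i(Wm+b_i)$ for exactly $s$
classes $m\bmod p$. Let $g_p$ be $-1$ on these classes and $s/(p-s)$ on the
others. Then $|g_p|\le1$ and
\[
 \sum_{a\bmod p}g_p(a)=0,\qquad
 \frac1p\sum_{a\bmod p}g_p(a)^2=\frac s{p-s},\qquad
 \sum_{a\bmod p}|g_p(a)|=2s\le p^\delta .
\]
Let $q,q'$ run over the squarefree integers up to $z$ that are coprime to $D$,
and put $g_q=\prod_{p\mid q}g_p$. By the Chinese Remainder Theorem, the mean of
$g_qg_{q'}$ over its period $[q,q']$ is $\prod_{p\mid q}s/(p-s)$ if $q=q'$, and
is $0$ otherwise. For the same reason, the sum of $|g_qg_{q'}|$ over this
period is at most $[q,q']^\delta\le z^{2\delta}$.

Write $G=G_s(z,D)\ge1$. Every $m$ counted by $M$ satisfies $\sum_qg_q(m)=G$.
Applying \eqref{period} to each of the at most $z^2$ products $g_qg_{q'}$, we
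find
\[
 MG^2\le\sum_m\Bigl(\sum_qg_q(m)\Bigr)^2\le NG+z^{2+2\delta}=NG+\frac NL .
\]
Thus $M\le(1+1/L)N/G$, and Lemma \ref{L1} gives
$G\ge(1+o(1))(\rho L/2)^s/s!$.
\end{proof}

\section{Proof of Theorem \ref{T1} and Corollary \ref{C1}}

Let $U(p)$ be the number of prime powers, primes included, in $(p,p+h]$. Let
$T_r$ count the tuples $(p,n_1,\dots,n_r)$ in which $p\le X$ and the $n_i$ are
distinct prime powers in $(p,p+h]$. Sorting $k$-tuples according to which of
their entries coincide, we have
\begin{equation}\label{expand}
 \sum_{p\le X}U(p)^k=\sum_{r=1}^k\Stirling krT_r .
\end{equation}

Up to $2X$ there are $O(\sqrt XL)$ powers of primes not exceeding $\sqrt X$.
The entries of a tuple lie within $h$ of each other, so only
$O_r(\sqrt XLh^r)$ tuples contain such a power. In every other tuple, no entry
has a prime factor up to $\sqrt X$. Write its entries as
\[
 p=Wm+b_0,\qquad n_i=Wm+b_i,\qquad\text{with}\quad
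 0\le m<N,\quad 1\le b_0\le W .
\]
The numbers $b_0,\dots,b_r$ are distinct and coprime to $W$, and
$b_1,\dots,b_r$ lie in $(b_0,b_0+h]$. So there are $\rho W$ choices for $b_0$,
and then at most $\rho(h+W)$ for each of the others. Lemma \ref{L2}, with
$s=r+1$, bounds the number of $m$. Hence
\begin{align*}
 T_r&\le\bigl(2^{r+1}(r+1)!+o(1)\bigr)\,\rho W\,\bigl(\rho(h+W)\bigr)^r
       \frac N{(\rho L)^{r+1}}+O_r(\sqrt XLh^r)\\
    &=\bigl(2^{r+1}(r+1)!+o(1)\bigr)\Bigl(\frac hL\Bigr)^r\frac XL .
\end{align*}
It follows that \eqref{expand} is at most $(1+o(1))\cQ_k(h/L)X/L$. Since
$\pi(p+h)-\pi(p)\le U(p)$ and $\psi(p+h)-\psi(p)\le U(p)\log(2X)$, Theorem
\ref{T1} is proved.

For $r\ge1$ we have $\Stirling{k+1}{r+1}\ge\Stirling kr$, as one sees by
adjoining a singleton block, and
$\omega^{r+1}/(\omega-1)\ge\omega^2/(\omega-1)\ge4$. Therefore
\[
 \cR_{k+1,\omega}(y)
 =\sum_{r=0}^k\Stirling{k+1}{r+1}2^{r+1}(r+1)!\,
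   \frac{\omega^{r+1}}{\omega-1}\,y^r\ge4\cQ_k(y).
\]
This is \eqref{compare}, and with $y=h/L$ it gives Corollary \ref{C1}.\qed

\section{Proof of Theorem \ref{T2}}

From now on $h=\lambda L$. We use the Bombieri--Vinogradov theorem
\cite[Chapter 28]{Da} in the following form: for fixed $A,\kappa>0$,
\begin{equation}\label{BV}
 \sum_{n\le X^{1/2-\kappa}}E(n)\ll_{A,\kappa}\frac X{L^A},
 \qquad\text{where}\qquad
 E(n)=\max_{(a,n)=1}\Bigl|\sum_{\substack{p\le X\\ p\equiv a\bmod n}}\log p
 -\frac X{\varphi(n)}\Bigr| .
\end{equation}
The term $n=1$ gives the Prime Number Theorem.

The lower bound we need is due to Bombieri and Davenport \cite{BD}. We prove it
by Goldston's second moment argument \cite{Go92,Go95}, which is described in
\cite[Section 1]{GY}. The weight $F$ below is the divisor sum $\lambda_R$ of
\cite{GY} with the primes up to $w$ left out, so that once more no singular
series arises.

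\begin{Lemma}\label{L3}
For fixed $\lambda>1/2$ we have
\[
 P:=\sum_{p\le X}(\pi(p+h)-\pi(p))
 \ge\Bigl(\frac\lambda2-\frac14+o(1)\Bigr)\frac XL .
\]
\end{Lemma}

\begin{proof}
Fix $\eta\in(0,1/4)$, put $z=X^{1/2-\eta}$, and let $q$ run over the squarefree
integers up to $z$ that are coprime to $W$. Let $e_p(n)$ be $-1$ if $p\mid n$
and $1/(p-1)$ otherwise. Since $e_p$ has mean zero and $1+e_p$ is $p/(p-1)$
times the indicator function of the non-zero classes,
\begin{equation}\label{local}
 \frac1p\sum_{a\bmod p}e_p(a)e_p(a+d)
 =\frac1{p-1}\sum_{a=1}^{p-1}e_p(a+d)=-\frac{e_p(d)}{p-1}=:c_p(d).
\end{equation}
Define
\[
 e_q=\prod_{p\mid q}e_p,\qquad F=\sum_qe_q,\qquad
 C(d)=\sum_q\prod_{p\mid q}c_p(d),
\]
and let $\cB$ be the set of integers in $[1,h]$ coprime to $W$. As $W=o(h)$, we
have $|\cB|\sim\rho h$, $|\cB|\to\infty$ and $X/L=o(N)$. We claim that,
uniformly for $b,b'\in\cB$,
\begin{align}
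 \sum_mF(Wm+b)F(Wm+b')&=N\,C(b'-b)+o(N),\label{FF}\\
 \sum_m\varpi(Wm+b)F(Wm+b')&=\frac N\rho\,C(b'-b)+o(N),\label{PF}
\end{align}
where $\varpi(n)$ is $\log n$ if $n$ is prime and $0$ otherwise.

For \eqref{FF}, apply \eqref{period} to $e_q(Wm+b)e_{q'}(Wm+b')$. Its mean is
$0$ for $q\ne q'$, and is $\prod_{p\mid q}c_p(b'-b)$ for $q=q'$ by
\eqref{local}. As in the proof of Lemma \ref{L2} with $s=1$, the errors total
at most $z^{2+o(1)}=o(N)$.

For \eqref{PF}, fix $q$ and split the sum according to the class $a$ of $Wm+b$
modulo $q$. The sum of $\varpi(Wm+b)$ over one class is $X/\varphi(Wq)$ if
$(a,q)=1$ and $0$ otherwise, up to an error $O(E(Wq)+L^2)$. Here $L^2$ allows
for the shift of the range by $b$ and for a possible prime in a non-reduced
class. Weighted by $e_q(a+b'-b)$ and summed over $a$ and $q$, the main terms
give $NC(b'-b)/\rho$, by \eqref{local}. Since $\sum_{a\bmod q}|e_q(a)|$ is the
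number of divisors $\tau(q)$, the total error is
\[
 \ll\sum_q\tau(q)\bigl(E(Wq)+L^2\bigr)
 \ll\Bigl(XL\sum_q\frac{\tau(q)^2}q\Bigr)^{1/2}
    \Bigl(\sum_qE(Wq)\Bigr)^{1/2}+zL^3\ll\frac X{L^2}.
\]
We used the trivial bound $E(Wq)\ll XL/q$, the estimate
$\sum_q\tau(q)^2/q\ll L^4$, and \eqref{BV} with $A=9$ and $\kappa=\eta/2$. This
proves \eqref{PF}.

Lemma \ref{L1} gives $C(0)=G_1(z,W)\ge\rho\log z$. For $0<|d|\le h$, the number
$|c_p(d)|$ is $1/(p-1)$ or $1/(p-1)^2$ according as $p\mid d$ or not, so by
\eqref{few}
\[
 |C(d)-1|\le\prod_{p>w}\bigl(1+|c_p(d)|\bigr)-1=o(1).
\]
Consequently
\[
 S:=\sum_{b,b'\in\cB}C(b'-b)\ge(1+o(1))\,\rho^2h(h+\log z),
\]
and in particular $S\gg|\cB|^2$. Put $\Theta(m)=\sum_{b\in\cB}\varpi(Wm+b)$ and
$V(m)=\sum_{b\in\cB}F(Wm+b)$. Summing \eqref{FF} and \eqref{PF} over $b,b'$ and
applying the Cauchy--Schwarz inequality, we obtain
\[
 \sum_m\Theta(m)^2\ge\frac{\bigl(\sum_m\Theta(m)V(m)\bigr)^2}{\sum_mV(m)^2}
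 =(1+o(1))\frac{NS}{\rho^2}\ge(1+o(1))\frac hW\,X(h+\log z).
\]
On the other hand, a given prime, or pair of primes, occurs in $\Theta(m)$ for
at most $h/W+1$ values of $m$. Hence
\[
 \sum_m\Theta(m)^2\le\Bigl(\frac hW+1\Bigr)\log^2(2X)\,
 \bigl(\pi(X)+2P+O(h^2)\bigr),
\]
where $O(h^2)$ accounts for the primes and pairs in $(X,X+h]$. The two bounds
give $\pi(X)+2P\ge(\lambda+1/2-\eta+o(1))X/L$. Since $\pi(X)\sim X/L$ and
$\eta$ is arbitrarily small, the lemma follows.
\end{proof}

Only the primes in $\cA(h)$ contribute to $P$. For each fixed integer
$\ell\ge2$, H\"older's inequality, used as in \cite{BLZ}, and Theorem \ref{T1}
therefore give
\[
 P^\ell\le|\cA(h)|^{\ell-1}\sum_{p\le X}(\pi(p+h)-\pi(p))^\ell
 \le(1+o(1))\,|\cA(h)|^{\ell-1}\cQ_\ell(\lambda)\frac XL .
\]
We insert Lemma \ref{L3} and choose $\ell$ so that the quotient defining
$c(\lambda)$ is within $\epsilon/2$ of its supremum. This proves Theorem
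\ref{T2}.\qed

\end{document}
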